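\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=blue, linktocpage]{hyperref}

\newcommand{\cop}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title[Vanishing for the Calabi curvature operator]{A short proof of the vanishing theorem \\ for the Calabi curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\"ahler manifolds, Bochner technique, Hodge numbers}
\subjclass[2020]{32Q10, 32Q15, 53C21, 53C55}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Broder, Nienhaus, Petersen, Stanfield and Wink that $\frac{n}{2}$-positivity of the Calabi curvature operator forces a compact K\"ahler $n$-fold to be a rational cohomology $\mathbf{P}^n$. The Bochner formulae of a $(p,q)$-form and of its conjugate are added with weights $\frac{1}{q+1}$ and $\frac{1}{p+1}$. With these weights, one application of the Cauchy--Schwarz inequality gives the required estimate in all bidegrees at once. The argument also yields their theorem on individual Hodge numbers.
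\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent The Bochner technique turns pointwise inequalities for the curvature into statements about harmonic forms. For compact K\"ahler manifolds, the first such statement is Bochner's theorem \cite{Bochner} that positive Ricci curvature excludes holomorphic forms of positive degree. Petersen--Wink \cite{PW2} reached all Hodge numbers by imposing conditions on partial sums of eigenvalues of the K\"ahler curvature operator.

Given eigenvalues $\sigma_1 \leq \ldots \leq \sigma_N$ and a real number $0 < k \leq N$, write
\[
s_k \ = \ \sigma_1 + \ldots + \sigma_{\lfloor k \rfloor} + (k - \lfloor k \rfloor) \sigma_{\lfloor k \rfloor + 1},
\]
omitting the last term when $k$ is an integer. An operator with these eigenvalues is \emph{$k$-positive} if $s_k>0$ and \emph{$k$-nonnegative} if $s_k \geq 0$.

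This note concerns the \emph{Calabi curvature operator} $\cop$ of Calabi--Vesentini \cite{CV}, through which the curvature tensor acts on symmetric $(2,0)$-tensors. Ogiue--Tachibana \cite{OT} determined the cohomology of compact K\"ahler manifolds with $\cop>0$. Broder, Nienhaus, Petersen, Stanfield and Wink weakened the hypothesis as follows, and our purpose is to give a short proof of their result.

\begin{maintheorem}[{\cite[Theorem A]{BNPSW}}]
\label{thm:A}
Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$. If $\cop$ is $\frac{n}{2}$-positive, then $H^*(X;\mathbf{Q}) \cong H^*(\mathbf{P}^n;\mathbf{Q})$.
\end{maintheorem}

As observed in \cite{BNPSW}, the even-dimensional quadrics show that $\frac{n}{2}$-nonnegativity would not be enough.

The difficulty lies in bounding the action $S\varphi$ of a symmetric $(2,0)$-tensor $S$ on a $(p,q)$-form $\varphi$. In \cite[Proposition 4.6]{BNPSW} the bound is assembled from three estimates, the last of which comes from a constrained maximization. A second approach is due to Wang--Yang \cite{WY}, who state the conclusion for $\lfloor \frac{n}{2} \rfloor$-positive $\cop$. They establish the optimal bound for $|S\varphi|$ and then distinguish three ranges of bidegrees.

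Our observation is that neither bound is needed. It is enough to know that
\begin{equation}
\label{eq:key}
\frac{|S\varphi|^2}{q+1} + \frac{|S\overline{\varphi}|^2}{p+1} \ \leq \ |S|^2 |\varphi|^2.
\end{equation}
This inequality is implied by the optimal bound, but it has a direct proof of a few lines: for diagonal $S$, Cauchy--Schwarz estimates the two terms by disjoint sets of coefficients of $\varphi$. It leads to the thresholds
\[
\Theta_{p,q} \ := \ \frac{1}{2} \left( \frac{p(n+1-q)}{q+1} + \frac{q(n+1-p)}{p+1} \right)
\]
and to the following statement for individual bidegrees.

\begin{maintheorem}
\label{thm:B}
Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $p,q \geq 0$ with $1 \leq p+q \leq n$, and let $0<k \leq \Theta_{p,q}$. If $\cop$ is $k$-nonnegative, then every primitive harmonic $(p,q)$-form is parallel. If, moreover, $\cop$ is $k$-positive at some point, then every such form is zero.
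\end{maintheorem}

We have $\frac{n}{2} \leq \Theta_{p,q} \leq \binom{n+1}{2}$, and the lower bound gives Theorem~\ref{thm:A}. Theorem~\ref{thm:B} also contains \cite[Theorem C]{BNPSW}, see Remark~\ref{rmk:Upsilon}. For vanishing alone, Wang--Yang have a larger threshold when $p,q \geq 1$ and $|p-q| \geq 2$. Remark~\ref{rmk:WY} recovers it, together with their optimal bound, by one further step. We do not treat the classification of the borderline case or the K\"ahler--Einstein results of \cite{BNPSW}.

The framework of the proof comes from earlier work. The curvature term in Lemma~\ref{lem:Bochner} goes back to \cite{OT} and is derived in \cite[Lemma 3.7]{BNPSW}; the version with $\nabla^{1,0}$ alone is \cite[Theorem 1.2]{WY}. The trace computation, the diagonalization of $S$ and the idea of treating $\varphi$ together with $\overline{\varphi}$, there with equal weights, are in \cite[Section 4]{BNPSW}. Lemma~\ref{lem:weights} is the weight principle of \cite{PW1,NPW}. Unequal weights on $\nabla^{1,0}\varphi$ and $\nabla^{0,1}\varphi$ are used by Li--Ricci--Wink \cite[Lemma 3.3]{LRW} for the K\"ahler curvature operator, and a similar Cauchy--Schwarz count for fermion pairs appears in \cite[Section 3]{CLR}. What is added here is the choice of weights in \eqref{eq:key}, with its direct proof. We prove all the lemmas below, assuming only basic Hodge theory and the Takagi factorization of a symmetric matrix.

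\section{Preliminaries and notation}

\subsection{Forms}
Extend the metric $g$ of $X$ complex bilinearly. Let $Z_1, \ldots, Z_n$ be a local unitary frame of $T^{1,0}X$, with dual coframe $Z^1, \ldots, Z^n$. We use the Hermitian product $\langle \cdot, \cdot \rangle$ for which the monomials $Z^I \wedge \overline{Z^J}$, $I,J \subset \{1, \ldots, n\}$, are orthonormal.

Let $\ep_a$ and $\bar\ep_a$ denote exterior multiplication by $Z^a$ and $\overline{Z^a}$. Their adjoints $\iota_a$ and $\bar\iota_a$ are the contractions with $Z_a$ and $\overline{Z_a}$. Any two of these operators anticommute, with the exceptions
\[
\ep_a \iota_a + \iota_a \ep_a \ = \ \bar\ep_a \bar\iota_a + \bar\iota_a \bar\ep_a \ = \ 1.
\]
On $(p,q)$-forms, $\sum_a \ep_a \iota_a = p$ and $\sum_a \bar\iota_a \bar\ep_a = n-q$. A form $\varphi$ is \emph{primitive} if $\sum_a \bar\iota_a \iota_a \varphi = 0$. Since the metric is K\"ahler,
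\[
\partial = \sum_a \ep_a \nabla_{Z_a}, \qquad \partial^* = - \sum_a \iota_a \nabla_{\overline{Z_a}}, \qquad \Delta_d = 2(\partial\partial^* + \partial^*\partial).
\]

By the Hodge and Lefschetz decompositions \cite[Chapter 3]{Huybrechts}, $H^*(X;\mathbf{C})$ is spanned by the classes of the forms $\omega^j \wedge \varphi$, where $\omega$ is the K\"ahler form and $\varphi$ is a primitive harmonic $(p,q)$-form with $p+q \leq n$. The conjugate of such a $\varphi$ is primitive and harmonic of type $(q,p)$.

\subsection{The Calabi curvature operator}
Set $R(U,V) = \nabla^2_{U,V} - \nabla^2_{V,U}$ and $R_{a\bar b c \bar d} = g(R(Z_a, \overline{Z_b})Z_c, \overline{Z_d})$. These components are symmetric in $a,c$ and in $b,d$, and $R_{a \bar a a \bar a}$ is a holomorphic sectional curvature. For a symmetric tensor $S = \sum S_{ac} Z_a \otimes Z_c$, put $|S|^2 = \sum |S_{ac}|^2$ and
\[
(\cop S)_{bd} \ = \ \sum_{a,c} R_{a \bar b c \bar d} \, S_{ac}.
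\]
This is the self-adjoint operator of \cite{BNPSW}, where $R$ carries the opposite sign. At each point, let $\Sigma^1, \ldots, \Sigma^N$, $N = \binom{n+1}{2}$, be a unitary eigenbasis of $\cop$ with eigenvalues $\sigma_1 \leq \ldots \leq \sigma_N$. Expanding $\cop$ and the identity in this basis gives
\begin{equation}
\label{eq:spectral}
\sum_\nu \sigma_\nu \overline{\Sigma^\nu_{ac}} \Sigma^\nu_{bd} = R_{a \bar b c \bar d}, \qquad
\sum_\nu \overline{\Sigma^\nu_{ac}} \Sigma^\nu_{bd} = \frac{1}{2} (\delta_{ab}\delta_{cd} + \delta_{ad}\delta_{bc}).
\end{equation}

\subsection{The action on forms}
A symmetric tensor $S$ acts on forms by
\[
S \varphi \ := \ \sum_{b,d} S_{bd} \, \bar\ep_d \iota_b \varphi.
\]
As $\overline{Z^d} = g(Z_d, \cdot)$, this does not depend on the frame. The action sends type $(p,q)$ to type $(p-1,q+1)$, and
\begin{equation}
\label{eq:square}
|S\varphi|^2 \ = \ \sum_{a,b,c,d} \overline{S_{ac}} S_{bd} \, \langle \ep_a \bar\iota_c \bar\ep_d \iota_b \varphi, \varphi \rangle.
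\end{equation}

\section{The Bochner formula}

In this section we compute the curvature term of the $\partial$-Laplacian. If the contractions are written first in the action of the curvature, no Ricci terms appear.

\begin{lemma}
\label{lem:Bochner}
Every harmonic form $\varphi$ on $X$ satisfies
\[
0 \ = \ \int_X \Big( |\nabla^{1,0} \varphi|^2 + \sum_\nu \sigma_\nu |\Sigma^\nu \varphi|^2 \Big), \quad \text{where } \ |\nabla^{1,0}\varphi|^2 = \sum_a |\nabla_{Z_a} \varphi|^2.
\]
\end{lemma}

\begin{proof}
From $\iota_b \ep_a = \delta_{ab} - \ep_a \iota_b$ we get
\[
\partial\partial^* + \partial^*\partial \ = \ - \sum_a \nabla^2_{\overline{Z_a}, Z_a} - \sum_{a,b} \ep_a \iota_b R(Z_a, \overline{Z_b}).
\]
On forms, $R(Z_a, \overline{Z_b})$ is the derivation with $Z^d \mapsto -\sum_c R_{a \bar b c \bar d} Z^c$ and $\overline{Z^c} \mapsto \sum_d R_{a \bar b c \bar d} \overline{Z^d}$. Thus
\[
R(Z_a, \overline{Z_b}) \ = \ \sum_{c,d} R_{a \bar b c \bar d} (\bar\ep_d \bar\iota_c - \ep_c \iota_d) \ = \ \sum_{c,d} R_{a \bar b c \bar d} (\iota_d \ep_c - \bar\iota_c \bar\ep_d).
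\]
The term $\iota_d \ep_c$ contributes nothing to the Laplacian, because $\iota_b \iota_d$ is skew in $b,d$ while $R_{a \bar b c \bar d}$ is symmetric. Since $\iota_b$ commutes with $\bar\iota_c \bar\ep_d$, we are left with
\[
\partial\partial^* + \partial^*\partial \ = \ - \sum_a \nabla^2_{\overline{Z_a}, Z_a} + \sum_{a,b,c,d} R_{a \bar b c \bar d} \, \ep_a \bar\iota_c \bar\ep_d \iota_b.
\]
Apply this to $\varphi$, pair with $\varphi$ and integrate. The first sum gives $\int_X |\nabla^{1,0}\varphi|^2$, and the second gives $\int_X \sum_\nu \sigma_\nu |\Sigma^\nu \varphi|^2$ by \eqref{eq:spectral} and \eqref{eq:square}.
\end{proof}

\section{The main estimate and proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

For a $(p,q)$-form $\varphi$, we attach to the eigenvalue $\sigma_\nu$ the weight
\[
w_\nu \ := \ \frac{|\Sigma^\nu \varphi|^2}{q+1} + \frac{|\Sigma^\nu \overline{\varphi}|^2}{p+1}.
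\]
Lemma~\ref{lem:trace} determines the sum of the weights, and Proposition~\ref{prop:main} bounds each of them. Lemma~\ref{lem:weights} converts these two facts into a lower bound for $\sum_\nu \sigma_\nu w_\nu$.

\begin{lemma}
\label{lem:trace}
If $\varphi$ is a primitive $(p,q)$-form, then
\[
\sum_\nu |\Sigma^\nu \varphi|^2 = \frac{p(n+1-q)}{2} |\varphi|^2, \quad \text{and hence} \quad \sum_\nu w_\nu = \Theta_{p,q} |\varphi|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:spectral} and \eqref{eq:square},
\[
2 \sum_\nu |\Sigma^\nu \varphi|^2 \ = \ \sum_{a,c} \langle \ep_a \bar\iota_c \bar\ep_c \iota_a \varphi, \varphi \rangle + \sum_{a,c} \langle \ep_a \bar\iota_c \bar\ep_a \iota_c \varphi, \varphi \rangle.
\]
The first sum is $p(n-q)|\varphi|^2$. The second is $p|\varphi|^2$, because $\bar\iota_c \bar\ep_a = \delta_{ac} - \bar\ep_a \bar\iota_c$ and $\sum_c \bar\iota_c \iota_c \varphi = 0$. Applying the result to both $\varphi$ and $\overline{\varphi}$ gives $\sum_\nu w_\nu$.
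\end{proof}

\begin{proposition}
\label{prop:main}
Inequality \eqref{eq:key} holds for every $(p,q)$-form $\varphi$ and every symmetric $(2,0)$-tensor $S$. In particular, $w_\nu \leq |\varphi|^2$.
\end{proposition}

\begin{proof}
By the Takagi factorization \cite[Corollary 4.4.4]{HJ}, a complex symmetric matrix equals $UDU^T$ with $U$ unitary and $D$ real and diagonal. So in a suitable unitary frame $S = \sum_a \lambda_a Z_a \otimes Z_a$ with $\lambda_a \in \mathbf{R}$, and $S$ acts as $\sum_a \lambda_a \tau_a$, where $\tau_a = \bar\ep_a \iota_a$.

Each monomial of $\tau_a \varphi$ has type $(p-1,q+1)$ and contains the factor $\overline{Z^a}$. A given monomial therefore occurs in at most $q+1$ of the forms $\tau_1\varphi, \ldots, \tau_n \varphi$. Cauchy--Schwarz, applied to each coefficient of $S\varphi$, gives the first of the inequalities
\begin{equation}
\label{eq:CS}
\frac{|S\varphi|^2}{q+1} \leq \sum_a \lambda_a^2 |\tau_a \varphi|^2, \qquad \frac{|S\overline{\varphi}|^2}{p+1} \leq \sum_a \lambda_a^2 |\tau_a \overline{\varphi}|^2.
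\end{equation}
The second is the same statement for $\overline{\varphi}$.

Write $\varphi = \sum \varphi_{IJ} Z^I \wedge \overline{Z^J}$. The operator $\tau_a$ replaces $Z^a$ by $\overline{Z^a}$ in the monomials with $a \in I \setminus J$ and annihilates all others. Hence, for each $a$,
\begin{equation}
\label{eq:disjoint}
|\tau_a \varphi|^2 + |\tau_a \overline{\varphi}|^2 \ = \sum_{I,J \colon a \in I \setminus J} |\varphi_{IJ}|^2 + \sum_{I,J \colon a \in J \setminus I} |\varphi_{IJ}|^2 \ \leq \ |\varphi|^2.
\end{equation}
Now add the two inequalities in \eqref{eq:CS} and use $\sum_a \lambda_a^2 = |S|^2$.
\end{proof}

\begin{lemma}
\label{lem:weights}
Let $w_1, \ldots, w_N \in [0,m]$ be any numbers with $\sum_\nu w_\nu \geq km$. If $s_k \geq 0$, then $\sum_\nu \sigma_\nu w_\nu \geq m s_k$.
\end{lemma}

\begin{proof}
Let $r = \lceil k \rceil$. Then $s_k = k\sigma_r + \sum_{\nu<r} (\sigma_\nu - \sigma_r)$, so $\sigma_r \geq 0$ and
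\[
\sum_\nu \sigma_\nu w_\nu = \sigma_r \sum_\nu w_\nu + \sum_\nu (\sigma_\nu - \sigma_r) w_\nu \geq km\sigma_r + m \sum_{\nu<r} (\sigma_\nu - \sigma_r) = m s_k. \qedhere
\]
\end{proof}

\textbf{Proof of Theorem~\ref{thm:B}.} Let $\varphi$ be a primitive harmonic $(p,q)$-form. By Lemma~\ref{lem:trace} and Proposition~\ref{prop:main}, Lemma~\ref{lem:weights} applies at each point with $m = |\varphi|^2$. Add the formulae of Lemma~\ref{lem:Bochner} for $\varphi$ and $\overline{\varphi}$, divided by $q+1$ and $p+1$ respectively. Since $|\nabla^{1,0}\overline{\varphi}| = |\nabla^{0,1}\varphi|$, we obtain
\begin{align*}
0 \ &= \ \int_X \left( \frac{|\nabla^{1,0}\varphi|^2}{q+1} + \frac{|\nabla^{0,1}\varphi|^2}{p+1} + \sum_\nu \sigma_\nu w_\nu \right) \\
&\geq \ \int_X \left( \frac{|\nabla^{1,0}\varphi|^2}{q+1} + \frac{|\nabla^{0,1}\varphi|^2}{p+1} + s_k |\varphi|^2 \right).
\end{align*}
The three terms in the last integrand are continuous and nonnegative, so they vanish identically. Thus $\varphi$ is parallel. If $s_k>0$ at some point, then $\varphi$ is zero there, and hence everywhere. \hfill \qed \vspace{2mm}

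\textbf{Proof of Theorem~\ref{thm:A}.} For $1 \leq p+q \leq n$ we have
\[
2\Theta_{p,q} - n \ = \ \frac{(p-q)^2(p+q+1) + (n-p-q)(p^2-pq+q^2-1)}{(p+1)(q+1)} \ \geq \ 0,
\]
since $p^2-pq+q^2$ is a positive integer. Theorem~\ref{thm:B} with $k = \frac{n}{2}$ shows that the only primitive harmonic forms are the constants. So the nonzero classes $1, [\omega], \ldots, [\omega]^n$ form a basis of $H^*(X;\mathbf{C})$. A generator $x$ of $H^2(X;\mathbf{Q})$ is then a multiple of $[\omega]$, and $H^*(X;\mathbf{Q}) = \mathbf{Q}[x]/(x^{n+1})$. \hfill \qed

\section{Comparison with the earlier thresholds}

The two remarks in this section are not needed for the proofs above.

\begin{remark}
\label{rmk:Upsilon}
Let $\ell = p+q$, $1 \leq \ell \leq n$. The threshold in \cite[Theorem C]{BNPSW} is
\[
\Upsilon_{p,q} \ = \ \frac{\ell(n+1) - 2pq}{2 + 4\min\big(p,q,\tfrac{1}{2}\sqrt{pq}\big)}.
\]
Cauchy--Schwarz gives $\frac{p}{q+1} + \frac{q}{p+1} \geq \frac{\ell^2}{\ell + 2pq}$, and $\frac{pq}{\ell} \leq \min\big(p,q,\frac{1}{2}\sqrt{pq}\big)$. Therefore
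\[
\Theta_{p,q} \ = \ \frac{n+2}{2} \left( \frac{p}{q+1} + \frac{q}{p+1} \right) - \frac{\ell}{2} \ \geq \ \frac{\ell(n+1) - 2pq}{2 + 4pq/\ell} \ \geq \ \Upsilon_{p,q}.
\]
That theorem is thus the case $k = \Upsilon_{p,q}$ of Theorem~\ref{thm:B}, applied to the components of pure type of a real form.
\end{remark}

\begin{remark}
\label{rmk:WY}
The proof of Proposition~\ref{prop:main} also gives the estimate of \cite[Theorem 1.3]{WY}. After conjugation and in our normalization, it states that for $p \geq 1$
\begin{equation}
\label{eq:WY}
|S\varphi|^2 \ \leq \ \frac{p(q+1)}{p+q} |S|^2 |\varphi|^2.
\end{equation}
Indeed, let $A$ and $B$ be the two right-hand sides in \eqref{eq:CS}. We have $\overline{\tau_a \overline{\varphi}} = \tau_a^* \varphi$, and $\tau_a$ commutes with $\tau_b^*$ for $a \neq b$. So $|S\varphi|^2$ and $|S\overline{\varphi}|^2$ have the same cross terms:
\[
E \ := \ |S\varphi|^2 - A \ = \ |S\overline{\varphi}|^2 - B.
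\]
By \eqref{eq:CS}, $E \leq qA$ and $E \leq pB$. Hence
\[
(p+q)|S\varphi|^2 \ = \ (p+q)A + (p-1)E + (q+1)E \ \leq \ p(q+1)(A+B),
\]
and \eqref{eq:WY} follows from \eqref{eq:disjoint}.

Now apply Lemma~\ref{lem:weights} to the numbers $|\Sigma^\nu \varphi|^2$, using \eqref{eq:WY} and Lemma~\ref{lem:trace}. By Lemma~\ref{lem:Bochner}, primitive harmonic $(p,q)$-forms with $p \geq 1$ and $p+q \leq n$ vanish if $\cop$ is $\frac{(p+q)(n+1-q)}{2(q+1)}$-positive. Up to conjugation, this is the threshold in \cite[Theorem 1.5(1)]{WY}.
\end{remark}

\end{document}
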